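\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Best Fit Bin Packing with Finitely Many Item Sizes\\ Has a Continuum of Waste Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ independent items, with sizes drawn from a finite set of integers, are packed into bins of a fixed capacity. By a theorem of Courcoubetis and Weber, the expected waste of an optimal packing is bounded, of order $\sqrt n$, or of order $n$. The growth rates established so far for the Best Fit algorithm under such distributions are the same three. We show that no such classification holds for Best Fit. There are a bin capacity and a finite set of sizes such that, for every $\gamma\in(1/2,1)$, some distribution on this set gives Best Fit the expected waste $n^{\gamma+o(1)}$, while the optimal waste is of order $\sqrt n$. Rational probabilities produce a dense set of exponents.

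We also show that the asymptotic expected performance ratio of Best Fit is a discontinuous function of the probabilities. There is a distribution on which Best Fit exceeds the optimum by a linear number of bins, and the excess becomes bounded once an arbitrarily small proportion of further items is mixed in. Both results come from a reflecting Brownian motion in an orthant, which can be reflected at every boundary point except the origin.
\end{abstract}

\noindent\textit{MSC subject classifications:} Primary 68W40; secondary 60J10, 60J60, 90C27.

\noindent\textit{Keywords:} bin packing, Best Fit, discrete distribution, expected waste, reflecting Brownian motion, completely-$\mathcal S$ matrix, invariance principle.

\section{Introduction}

This article concerns the possible rates of growth of the space wasted by the Best Fit algorithm on a random list with finitely many item sizes. We find that the rates fill a continuum. The exponents come from a reflecting Brownian motion, which describes the numbers of partly filled bins. We first review the packing problem and then the reflecting process.

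\subsection{Best Fit bin packing}

Items of sizes $\sigma_1,\sigma_2,\ldots$ arrive one at a time and have to be placed in bins of capacity $B$. The \emph{gap} of a bin is its unused capacity. \emph{Best Fit} puts each item in a bin with the smallest gap that can hold it, and opens a new bin if there is none. Let $\BF_n$ be the number of bins it uses for the first $n$ items, and let $\OPT_n$ be the least possible number. The \emph{waste} of Best Fit is
\[
W_n:=\BF_n-\frac1B\sum_{k=1}^n\sigma_k,
\]
and the optimal waste is defined likewise. We take the sizes to be independent with a common distribution $F$. The \emph{asymptotic expected performance ratio} is $ER(F):=\limsup_n\E(\BF_n/\OPT_n)$. We call $F$ \emph{discrete} if $B$ and all the sizes are integers.

For optimal packings the discrete case is completely understood. Courcoubetis and Weber \cite{CW} proved that the expected optimal waste is $O(1)$, $\Theta(\sqrt n)$ or $\Theta(n)$, according as the vector of probabilities lies inside, on the boundary of, or outside the cone generated by the exact fillings of a bin. General results are also available for the Sum-of-Squares algorithm. Csirik et al.\ \cite{SS} showed that its expected waste is $O(\sqrt n)$ whenever the optimal waste is sublinear.

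Best Fit has been analyzed mostly one family at a time, and chiefly for the distributions $U\{j,k\}$, which have $B=k$ and sizes uniform on $\{1,\ldots,j\}$. Its expected waste is $\Theta(\sqrt n)$ for $j=k-1$, and is bounded when $j$ is small compared with $\sqrt k$; see \cite{CCG} and the account in \cite{SS}. Kenyon, Rabani and Sinclair \cite{KRS} proved that it is bounded for $j=k-2$. Coffman, Johnson, Shor and Weber \cite{CJSW} settled several cases with $k\le14$ by computer, and found linear waste for $U\{8,11\}$ and $U\{9,12\}$. Kenyon and Mitzenmacher \cite{KM} proved linear waste for $0.66\le j/k<2/3$ and large $k$. More recently, Hebbar, Khan and Sreenivas \cite{HKS} gave a discrete distribution with $ER(F)>1.144$. Other growth rates are known for continuous distributions. For instance, uniform sizes give $\Theta(\sqrt n\log^{3/4}n)$, by the work of Shor \cite{Shor} and Leighton and Shor \cite{LS}.

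Thus all these results for discrete distributions give one of the three rates of Courcoubetis and Weber. They leave open whether Best Fit obeys the same trichotomy, and even whether sublinear waste implies waste $O(\sqrt n)$. We answer both questions in the negative in Theorem~\ref{thm: main}: every exponent between $1/2$ and $1$ occurs, on one fixed set of sizes. In Theorem~\ref{thm: jump} we show that $ER$ is discontinuous on the distributions carried by this set. It is known that deleting items from a suitably arranged list can make Best Fit use more bins \cite{Murgolo}. Our example shows this for random lists, where deleting an arbitrarily small proportion of the items can cost a fixed proportion of additional bins.

\subsection{Reflecting Brownian motion}

A semimartingale reflecting Brownian motion moves like a Brownian motion inside the orthant, and is pushed in a fixed direction $R_j$ on the face where coordinate $j$ vanishes. Reiman and Williams \cite{RW} and Taylor and Williams \cite{TW} showed that it exists from every starting point exactly when the directions form a completely-$\mathcal S$ matrix, and that it is then unique in law. Williams \cite{Williams} proved an invariance principle, using an oscillation inequality of the kind introduced by Bernard and El Kharroubi \cite{BK}.

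The completely-$\mathcal S$ condition may fail at the origin alone. The process is then defined until it reaches the origin; see Franceschi and Raschel \cite{FR}. In the absence of drift, the behavior near the vertex of a cone is governed by an exponent, which depends on the covariance as well as on the directions. This exponent was computed for wedges by Varadhan and Williams \cite{VW} and constructed for smooth cones by Kwon and Williams \cite{KW}. Aspandiiarov, Iasnogorodski and Menshikov \cite{AIM} related it to the passage times of random walks in a quadrant.

We choose the item sizes so that Best Fit itself produces such a process. Each small size has its own supply of gaps, and the supply equals the demand on average. When a supply runs out, an item takes the next larger gap and passes the shortage upwards. The sizes are arranged so that a shortage which reaches the top returns, enlarged, to the bottom. As a result the packing is drawn towards the states with few usable gaps, and the expected waste is of the order of the number of visits to these states. Best Fit also makes many exceptional moves when several supplies run out together, and these are not covered by the existing invariance principles. We therefore prove the approximation directly, adapting the oscillation inequality of \cite{BK,Williams} and the boundary property of \cite{RW}.

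\medskip
Section~\ref{sec: walk} defines the distributions and writes the packing as a random walk with corrections at the boundary of an orthant. Section~\ref{sec: diff} obtains the diffusion limit, constructs its exponent and locates the range of the exponent. Section~\ref{sec: waste} converts the exponent into bounds on the waste and contains the main theorems.

We write $|x|$ for the $\ell^1$ norm, $e_i$ for the coordinate vectors, and $x_J$ for the restriction of $x$ to a set $J$ of coordinates. The positive constants $c,C$ may change from line to line. They may depend on the distribution, but not on the time or on the initial state.

To summarize, the article gives a discrete distribution for each waste exponent in $(1/2,1)$, a discontinuity of the performance ratio, and a diffusion approximation of Best Fit which accounts for both.

\section{Best Fit as a Reflected Random Walk}\label{sec: walk}

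We begin with the item sizes and the equation for the packing. We then study the terms of this equation.

\subsection{Item sizes and evolution equation}

Fix an integer $m\ge13$ and let $B:=6m+31$. The set of \emph{small} sizes is $I:=\{2,\ldots,m-1\}\cup\{m_0,\ldots,m_4\}$, and $d:=|I|$. The following table defines $m_0,\ldots,m_4$, together with numbers $g_i$ and $p(i)$.
\[
\begin{array}{c|cccccc}
i&2,\ldots,m-1&m_0=m&m_1=m+3&m_2=m+6&m_3=m+10&m_4=2m+13\\ \hline
g_i&i&m+2&m+5&m+9&2m+12&3m+15\\
p(i)&\text{none}&2&2&3&m_0&m_0
\end{array}
\]
For $i\ne m_4$, the next small size is $i^+:=g_i+1$. The gaps in $[i,g_i]$ form the \emph{class} $i$. These classes partition $[2,3m+15]$. Note that $g_i-i<i$, and that $g_i-i$ is either $0$ or $g_{p(i)}$. The \emph{large} sizes are $B-g_i$, $i\in I$. They are at least $3m+16>B/2$.

For a parameter $\theta\ge25$, put
\[
\lambda_2:=\theta,\qquad \lambda_3=\cdots=\lambda_{m-1}:=25,\qquad(\lambda_{m_0},\ldots,\lambda_{m_4}):=(16,8,4,2,1),
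\]
and $\mu_i:=\lambda_i-\sum_{j:p(j)=i}\lambda_j$. All the $\mu_i$ are positive. Let $F_\theta$ give the size $i$ a probability proportional to $\lambda_i$, and the size $B-g_i$ a probability proportional to $\mu_i$, with the same constant of proportionality. The items have distribution $F_\theta$ unless we say otherwise.

\begin{lemma}\label{lem: opt}
The expected optimal waste is $\Theta(\sqrt n)$. Moreover, $\E W_n$ equals the expected number of bins of Best Fit that contain no large item at time $n$.
\end{lemma}
\begin{proof}
The items $B-g_i,i,p(i),p(p(i))$, as far as they are defined, fill a bin exactly. If this filling is taken with weight $\mu_i$, each small size $j$ receives total weight $\lambda_j$. The number of items of each size differs from its mean by $O(\sqrt n)$ in expectation, so the expected optimal waste is $O(\sqrt n)$. It also follows that the number of large items minus $B^{-1}\sum_{k\le n}\sigma_k$ is a centered, nondegenerate random walk. No bin holds two large items. Hence the optimal waste is at least the positive part of this walk, and $W_n$ is the walk plus the number of bins without a large item.
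\end{proof}

The gaps $g_i$ are called \emph{standard}. Any other gap of size at least $2$ in a nonempty bin is \emph{nonstandard}. A nonempty bin is \emph{wide} if its gap exceeds $3m+15$. A wide bin contains only small items and can hold any further small item, so there is at most one such bin at a time. A state of the packing is \emph{clean} if it has no nonstandard gap. We identify a clean state with the vector in $\mathbb Z_+^I$ that counts its standard gaps. The packing may start from any clean state, and the empty packing is the state $0$.

Attach to the sizes the vectors
\[
\mathbf c(i):=e_i-e_{p(i)},\qquad \mathbf c(B-g_i):=-e_i\qquad(i\in I),
\]
where $e_{p(i)}=0$ if $p(i)$ is not defined. The vectors $\mathbf c(i)$, $i\in I$, form a basis of $\RR^I$. The \emph{greedy decomposition} of a gap $g\le3m+15$ is obtained by repeatedly removing the largest small size that fits, until at most $1$ remains. Let $\kappa(g)$ be the sum of $\mathbf c$ over this decomposition, so that $\kappa(g_i)=e_i$.

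The \emph{value} of a bin with gap $g\le3m+15$ is $\kappa(g)$. The value of a wide or empty bin is minus the sum of $\mathbf c$ over its items. Let $V_n$ be the total value after $n$ items. When the state is clean, $V_n$ is that state. The evolution equation is
\begin{equation}\label{eq: evol}
V_n=V_0+M_n+\sum_{k=1}^n\xi_k,\qquad M_n:=-\sum_{k=1}^n\mathbf c(\sigma_k).
\end{equation}
Since $\sum_i\lambda_i\mathbf c(i)=\sum_i\mu_ie_i$, the random walk $M$ is centered. Its covariance matrix $\Gamma_\theta$ is positive definite, because all $\mu_i>0$.

The term $\xi_k$ is read off from the bin that receives the item $\sigma=\sigma_k$. If this bin had a gap $g\le3m+15$, then
\begin{equation}\label{eq: type1}
\xi_k=\mathbf c(\sigma)+\kappa(g-\sigma)-\kappa(g),
\end{equation}
which vanishes if $g$ is in the class $\sigma$. If the bin was empty or wide and is left with a gap $g\le3m+15$, then
\begin{equation}\label{eq: type2}
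\xi_k=\sum_{\sigma'\text{ in the bin}}\mathbf c(\sigma')+\kappa(g),
\end{equation}
which vanishes if the bin holds only a large item. In the remaining case $\xi_k=0$. We call a nonzero $\xi_k$ a \emph{correction}, and let $N_n$ count the corrections up to time $n$. They take finitely many values. For a bin without a large item, \eqref{eq: type2} is a nonempty sum of basis vectors and is not zero. So Lemma~\ref{lem: opt} gives
\begin{equation}\label{eq: W N}
\E W_n\le1+\E N_n.
\end{equation}

Let $n-A_n$ be the last time up to $n$ at which the state is clean. Let $\cE_n$ be the set of classes which contain no gap at some time in $[n-A_n,n]$. One item changes one bin, and therefore
\begin{equation}\label{eq: near}
V_{n,i}\ge-CA_n\quad\text{for all }i,\qquad V_{n,i}\le CA_n\quad\text{for }i\in\cE_n,
\end{equation}
where $C$ depends only on $m$.

\subsection{Corrections}

The directions of reflection will be $R_j:=e_j-e_{j+1}$ for $2\le j\le m-2$, and
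\begin{equation}\label{eq: R}
\begin{aligned}
R_{m-1}&:=e_{m-1}+e_3-e_{m_0},&\quad R_{m_0}&:=e_{m_0}-e_2+e_5-e_{m_1},\\
R_{m_1}&:=e_{m_1}-e_2+e_6-e_{m_2},& R_{m_2}&:=2e_{m_2}-2e_3-e_{m_3},\\
R_{m_3}&:=2e_{m_3}-2e_{m_0}+e_{m-5}-e_{m_4},& R_{m_4}&:=2e_{m_4}+e_{m_3}-3e_{m_0}+e_{m-5}.
\end{aligned}
\end{equation}
Let $u_i:=2$ for $i\in\{m_0,m_1,m_2,m_3\}$ and $u_i:=1$ otherwise, and write $\ell(x):=u\cdot x$. Then
\begin{equation}\label{eq: loss}
\ell(R_j)=0\quad\text{for }j\ne m_4,\qquad \ell(R_{m_4})=-1.
\end{equation}
Thus no reflection increases $\ell$, and one of them decreases it. The sizes were chosen to make this happen.

\begin{lemma}\label{lem: single}
If $\xi_{n+1}\ne0$, then $\cE_n\ne\emptyset$. If in addition $\cE_n=\{j\}$, then $\xi_{n+1}=R_j$.
\end{lemma}
\begin{proof}
Follow the packing from the clean state at time $n-A_n$ to time $n+1$. A small item enters a gap of its own class whenever there is one. If $\cE_n=\emptyset$, the state therefore stays clean and there is no correction.

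Let $\cE_n=\{j\}$, so that only items of size $j$ can miss their class. Suppose first that $j\ne m_4$. An item of size $j$ placed in the gap $g_{j^+}$ leaves the gap $1$ if $j\le m-2$. It leaves the gaps $3$, $5$, $6$, $m+6$ and $2m+5$ for $j=m-1$, $m_0$, $m_1$, $m_2$ and $m_3$ respectively. Only the last two are nonstandard, and each of them lies in the class $j$. Such a gap can only receive another item of size $j$, after which it is $0$ or the standard gap $m-5$. By induction the class $j^+$, which is never empty, contains only standard gaps. So every item that misses its class enters a gap $g_{j^+}$, and \eqref{eq: type1} equals $R_j$.

Now let $j=m_4$. An item that misses its class opens a wide bin with gap $B-m_4=4m+18$, or enters the one already there. In the latter case it leaves the gap $2m+5$, and \eqref{eq: type2} equals $R_{m_4}$. This gap can only receive an item $m_3$, and then becomes standard. The only large item that fits in the wide bin is $B-g_{m_4}$. It leaves the standard gap $m+2$, and \eqref{eq: type2} vanishes.
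\end{proof}

When several classes are empty, there are many more corrections. The next lemma shows that they all push away from the corresponding face of the orthant, unless this face is the origin.

\begin{lemma}\label{lem: v}
For every proper subset $J$ of $I$ there is a vector $v^J$, positive on $J$ and zero elsewhere, such that $v^J\cdot\xi_{n+1}\ge1$ whenever $\xi_{n+1}\ne0$ and $\cE_n\subset J$. Also $v^J\cdot R_j\ge1$ for $j\in J$.
\end{lemma}
\begin{proof}
Let $[a,b]$ be an interval of the ordered set $I$, other than $I$ itself. Say that a nonzero vector \emph{belongs} to $[a,b]$ in either of the following cases.
\begin{enumerate}[(a)]
\item It has the form \eqref{eq: type1}, with $\sigma\in[a,b]$ and with $g$ in a class not above $b^+$. If $b=m_4$, any class is allowed.
\item $b=m_4$, and it has the form \eqref{eq: type2} for a bin whose small items all lie in $[a,b]$.
\end{enumerate}
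Best Fit passes over a class only when that class is empty. Further, all the items of a wide bin have arrived since the last clean state. Hence, if $\cE_n\subset J$, a correction $\xi_{n+1}$ belongs to one of the maximal intervals of $J$. So does $R_j$ for $j\in J$. We first treat a single interval.

\emph{Step 1: a weak inequality.} Given weights $w(i)$, $i\in I$, define $v$ by $v\cdot\mathbf c(i)=w(i)$. Then $U(g):=v\cdot\kappa(g)$ is the weight of the greedy decomposition of $g$, and $v_i=U(g_i)$. If $a\ge3$, take $w(i)=1$ for $i\ge a$ and $w(i)=0$ for $i<a$. If $a=2$, take $v=u$, which means $w(i)=1$ for $i\le m_2$, $w(m_3)=0$ and $w(m_4)=-1$. In both cases $v_i>0$ for $i\ge a$ and $v_i=0$ for $i<a$. We claim that
\begin{equation}\label{eq: subadd}
U(g)\le w(\sigma)+U(g-\sigma)\qquad\text{for }\sigma\in I,\ a\le\sigma\le g\le3m+15.
\end{equation}
There is equality if $g$ is in the class $\sigma$, so let $g$ be in a class $j>\sigma$.

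Let $a\ge3$. A greedy decomposition has at most three terms, and a third term can only be $2$. So $0\le U\le2$. If $U(g)=2$, then $g-\sigma>g-j\ge a$, which gives $U(g-\sigma)\ge1$. This proves \eqref{eq: subadd}.

Let $a=2$. On $[0,2m+12]$, the function $U$ equals $2$ at $m+2$, $m+5$, $m+8$, $m+9$ and $2m+12$, equals $0$ at $0$, $1$, $m_3$ and $m_3+1$, and equals $1$ elsewhere. On the class $m_4$ it equals $-1$ at $m_4$ and $m_4+1$, equals $1$ at $3m+15$, and equals $0$ elsewhere. For $\sigma\le m_2$, a failure of \eqref{eq: subadd} needs $U(g)-U(g-\sigma)\ge2$. When $U(g)=2$ we have $g-\sigma>g-j\ge2$. So either $g=2m+12$ and $g-\sigma\in\{m_3,m_3+1\}$, or $g=3m+15$ and $g-\sigma\in\{m_4,m_4+1\}$. Both force $\sigma\in\{m+1,m+2\}$, and these are not item sizes. For $\sigma=m_3$, the gap $g$ is in the class $m_4$ and $U(g-\sigma)\ge0$. It remains to check $g=3m+15$, where $U(g-\sigma)=U(2m+5)=1$. This proves the claim.

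\emph{Step 2: strictness.} Replace $w(i)$ by $w(i)-\varepsilon5^i$ for $i\ge a$, with $\varepsilon>0$ so small that the positive $v_i$ and the positive $w(i)$ stay positive. Consider a nonzero vector $\xi$ of the form \eqref{eq: type1} with $\sigma\ge a$. Let $D$ be the greedy decomposition of $g$, and let $D'$ consist of $\sigma$ and the greedy decomposition of $g-\sigma$. These multisets differ. Let $k$ be the largest size whose multiplicities in them differ. Since $D'$ fits in $g$, the greedy $D$ has more copies of $k$. Also $k\ge\sigma$, for otherwise the terms below $\sigma$ in $D$ and in $D'$ would be greedy decompositions of the same number. As $D'$ has at most four terms, the change of weights increases $v\cdot\xi$ by at least $\varepsilon(5^k-4\cdot5^{k-1})$. With \eqref{eq: subadd}, this gives $v\cdot\xi>0$.

In case (b) we have $a\ge3$. If the bin has no large item, then $v\cdot\xi>0$, since all weights are nonnegative and those of its items are positive. If it has the large item $B-g_i$, then $\xi$ is the sum of the vectors \eqref{eq: type1} obtained by placing its small items successively in a gap $g_i$. These are not all zero, so again $v\cdot\xi>0$.

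\emph{Step 3: the support.} Let $b\ne m_4$. A vector belonging to $[a,b]$ has no nonzero coordinate above $b^+$. Its coordinate $b^+$ is nonpositive, because $g-\sigma$ can be in the class $b^+$ only if $g$ is. So we may replace $v_i$ by $0$ for $i>b$ and keep $v\cdot\xi>0$.

Finally, add the vectors so obtained for the maximal intervals of $J$, with coefficients that increase sufficiently fast from the lowest interval to the highest. A vector belonging to one interval vanishes on all the higher ones. Hence its inner product with the sum is positive. There are finitely many such vectors, so a multiple of the sum serves as $v^J$.
\end{proof}

\subsection{Clean states}

We next show that the packing is never far in time from a clean state.

\begin{lemma}\label{lem: age}
For every clean initial state and all $n,k$, we have $\PP(A_n\ge k)\le Ce^{-ck}$. The constants are uniform for $\theta$ in a bounded set.
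\end{lemma}
\begin{proof}
Only the classes $m_0,\ldots,m_4$ can contain nonstandard gaps. For such a class $i$, let $\Theta_i$ start from $0$, increase by one at each small item larger than $i$, and decrease by one, if it is positive, at each item of size $i$. We claim that the class contains at most $\Theta_i+2$ nonstandard gaps.

Consider the steps since the number of these gaps last rose from zero to one. They are smaller than $g_i$. So, during these steps, each item of size $i$ removes one of them from the class, and a smaller item cannot add one. One can be added only by a small item larger than $i$, or by a large item entering a wide bin. With at most one exception, each such wide bin was opened during these steps. The item that opened it was small and larger than $i$, and it added no gap to the class. The claim follows.

Since $\lambda_i>\sum_{j>i}\lambda_j$ for these five classes, each $\Theta_i$ has negative drift when positive. Thus, for small $\varepsilon>0$, the function $\sum_ie^{\varepsilon\Theta_i}$ decreases in mean by a fixed factor outside a finite set. Its expectation is therefore bounded in $n$, and the return times of $(\Theta_i)_i$ to this set have exponential tails.

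At each return there are boundedly many nonstandard gaps, and the following list of bounded length makes the state clean. If there is a wide bin, send the large item $3m+16$, which fits in it. Then, for $i=m_4,\ldots,m_0$ in this order, send items of size $i$ until the class $i$ has no nonstandard gap. The probability of this list is bounded below. Hence the probability that no state in $(n-k,n]$ is clean is at most $Ce^{-ck}$.
\end{proof}

\subsection{Oscillations}

For $J\subset I$ and integers $s\le t$, put
\[
\omega_J(s,t):=1+\max_{s\le n\le t}\bigl(A_n+|(M_n-M_s)_J|\bigr).
\]

\begin{lemma}\label{lem: osc}
There are constants $C,K$, depending only on $m$, for which the following statements hold along every list of items.
\begin{enumerate}[(i)]
\item If $J\ne I$ and $\cE_n\subset J$ for $s\le n<t$, then $N_t-N_s\le C\omega_J(s,t)$.
\item If $V_{s,k}>K\omega_I(s,t)$, then $k\notin\cE_n$ and $|V_n-V_s|\le K\omega_I(s,t)$ for $s\le n\le t$.
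\item $\max_{n\le t}|V_n|\le C(|V_0|+\omega_I(0,t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $J=\emptyset$, statement (i) follows from Lemma~\ref{lem: single}. Let $J$ be nonempty, possibly equal to $I$, and assume (i) for its proper subsets. Suppose that $\cE_n\subset J$ for $s\le n<t$, and write $\omega=\omega_J(s,t)$.

Suppose that $V_{s',k}>K\omega$ for some $k\in J$ and $s'\in[s,t]$. Let $t'$ be the first time in $[s',t]$ with $k\in\cE_{t'}$, or $t$ if there is none. By (i) for $J\setminus\{k\}$, there are at most $C\omega$ corrections in $(s',t']$. Thus $V_{t',k}\ge(K-C)\omega$, with $C$ independent of $K$. For large $K$, \eqref{eq: near} shows that $k\notin\cE_{t'}$. Hence $k\notin\cE_n$ on all of $[s',t]$, and $N_t-N_{s'}\le C\omega$.

To prove (i) for $J\ne I$, let $s'$ be the first time in $[s,t]$ at which a coordinate in $J$ exceeds $K\omega$, or $t$ if there is none. It remains to bound $N_{s'}-N_s$ when $s'>s$. Then $v^J\cdot V_{s'}\le C\omega$, while $v^J\cdot V_s\ge-C\omega$ by \eqref{eq: near}. So \eqref{eq: evol} and Lemma~\ref{lem: v} give $N_{s'}-N_s\le C\omega$. This completes the induction.

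The case $J=I$ of the second paragraph, together with \eqref{eq: evol}, gives (ii) for large $K$. For (iii), use \eqref{eq: near} until some coordinate first exceeds $K\omega_I(0,t)$ by a factor $2$, and use (ii) from then on.
\end{proof}

\section{Diffusion Approximation and Its Exponent}\label{sec: diff}

The corrections are under control only away from the origin. We therefore cut time into stages, during each of which $\ell(V_n)$ typically changes by a bounded factor, and pass to the limit within one stage.

\subsection{Two useful results}

Let $\beta$ be a Brownian motion in $\RR^I$, started at $0$, with no drift and with covariance $\Gamma_\theta$. We consider continuous solutions of
\begin{equation}\label{eq: srbm}
Z(t)=x+\beta(t)+\sum_{j\in I}Y_j(t)R_j\in\RR_+^I,
\end{equation}
where $Y_j$ is nondecreasing, starts at $0$, and increases only when $Z_j=0$. The processes $Z$ and $Y$ are adapted to a filtration in which $\beta$ is a Brownian motion. We quote the following result from \cite{TW}. Its hypothesis is the completely-$\mathcal S$ condition in the equivalent transposed form of \cite{RW}.

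\begin{thm}\label{thm: TW}
Let $(R_j)_{j\in I}$ be any vectors such that, for every nonempty $J\subset I$, some nonnegative vector $v$ supported on $J$ has $v\cdot R_j>0$ for all $j\in J$. Then \eqref{eq: srbm} has a solution for every $x\in\RR_+^I$. The law of $(Z,Y)$ is unique and depends continuously on $x$.
\end{thm}

By \eqref{eq: loss}, our directions fail the hypothesis for $J=I$. They satisfy it once any one $R_k$ is replaced by $e_k$. Indeed, we can use $v^J$ if $k\notin J$, and $v^{J\setminus\{k\}}+\varepsilon e_k$ with small $\varepsilon>0$ if $k\in J$.

The second result is a form of Dudley's theorem \cite{Dudley} that white noise is unbounded on the lower layers of a square. The same phenomenon produces the logarithm in \cite{Shor}. We include a short proof.

\begin{lemma}\label{lem: dudley}
Let $b_1,b_2,\ldots$ be independent standard Brownian motions. Then
\[
D_k:=k^{-1/2}\max_{0\le t_1\le\cdots\le t_k\le1}\ \sum_{i=1}^kb_i(t_i)\to\infty\quad\text{in probability.}
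\]
\end{lemma}
\begin{proof}
Take a white noise on $[0,1]\times\RR$, and let $\mathcal W(f)$ be its signed mass between the axis and the graph of $f$. Let $\mathcal L_s$ be the set of $s$-Lipschitz polygonal functions with rational vertices that vanish at $0$ and $1$. Put $S_s:=\sup_{f\in\mathcal L_s}\mathcal W(f)$. Vertical scaling gives $\E S_2=\sqrt2\,\E S_1>0$.

Suppose that $\E S_1<\infty$, and fix $f\in\mathcal L_1$. The process $g\mapsto\mathcal W(f+g)-\mathcal W(f)$ has the same law as $\mathcal W$. Its supremum over those $g\in\mathcal L_1$ which vanish at all multiples of $1/n$ is distributed as the average of $n$ independent copies of $S_1$. Letting $n\to\infty$, we get $S_2\ge\mathcal W(f)+\E S_1$ almost surely. The supremum over $f$ gives $\E S_2\ge2\E S_1$, a contradiction. So $\E S_1=\infty$.

Now $D_k$ has the law of the supremum of $\mathcal W$ over the nondecreasing step functions from $[0,1]$ to $[0,1]$ with $k$ steps of equal width. As $k\to\infty$, these approximate any finite set of the functions $x\mapsto x+f(x)$, $f\in\mathcal L_1$. Hence $\E D_k\to\infty$. Finally, $D_k$ is a supremum of centered Gaussian variables of variance at most $1$, so its variance is at most $1$.
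\end{proof}

\subsection{Tightness and the limit of a stage}

Put $\delta:=1/(8dK)$, with $K$ from Lemma~\ref{lem: osc}. The matrices $\Gamma_\theta$ are uniformly bounded. So we can fix $h\in(0,1)$ such that
\[
\tau:=h\wedge\inf\{t:|\beta(t)|\ge\delta\}
\]
satisfies $\PP(\tau<h)\le10^{-3}$ for every $\theta$. Start the packing from a clean state, and let $r:=\ell(V_0)$ and
\[
T':=\lceil hr^2\rceil\wedge\inf\{n:|M_n|\ge\delta r\}.
\]
The \emph{stage} ends at the first time $T\ge\max(T',1)$ at which the state is clean. Write $A^*:=\max_{n\le T}A_n$.

\begin{lemma}\label{lem: stage}
We have $\PP(A^*\ge k)\le C(1+r)^2e^{-ck}$ and $|V_T|\le C(1+r+A^*)$. Further, $\E T\le C(1+r)^2$ and $\E N_T\le C(1+r)$.
\end{lemma}
\begin{proof}
Every run of states that are not clean within the stage begins by time $r^2+2$. So the first bound follows from Lemma~\ref{lem: age} and a union bound. Next, $T\le r^2+3+A^*$ and $\omega_I(0,T)\le\delta r+C(1+A^*)$. This bounds $\E T$, and bounds $|V_T|$ by Lemma~\ref{lem: osc}(iii).

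If $r$ is large and $A^*\le\sqrt r$, then $K\omega_I(0,T)\le r/(4d)$. For any $k$ with $V_{0,k}>r/(4d)$, Lemma~\ref{lem: osc}(ii) then gives
\begin{equation}\label{eq: stay}
k\notin\cE_n\quad\text{and}\quad|V_n-V_0|\le r/(4d)\qquad\text{for }n\le T.
\end{equation}
Such a $k$ exists, since some coordinate of $V_0$ is at least $r/(2d)$. So $N_T\le Cr$ by Lemma~\ref{lem: osc}(i). On the event $A^*>\sqrt r$, and for bounded $r$, use $N_T\le T$.
\end{proof}

Let $\Delta:=\{x\in\RR_+^I:\ell(x)=1\}$.

\begin{prop}\label{prop: limit}
For every $x\in\Delta$ and $\theta\ge25$ there is a solution of \eqref{eq: srbm} on $[0,\tau]$, with the directions \eqref{eq: R}, which has the following properties.
\begin{enumerate}[(i)]
\item If $r\to\infty$ along a sequence of packings with $V_0/r\to x$ and with parameters tending to $\theta$, then $V_T/r\to Z(\tau)$ in distribution.
\item The law of $Z(\tau)$ is weakly continuous in $(x,\theta)$.
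\item $1/2\le\ell(Z(t))\le3/2$ for $t\le\tau$.
\item If $x_2\ge1/2$, then $|Z(\tau)-x-\beta(\tau)|\le C\max_{t\le\tau}|\beta_{I\setminus\{2\}}(t)|$, where $C$ depends only on $m$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a sequence as in (i), and fix $k$ with $x_k\ge1/(2d)$. With probability tending to one, $A^*\le\sqrt r$ and \eqref{eq: stay} holds. In particular $|V_T-V_{T'}|/r\to0$ in probability.

For each possible correction $\xi$ and each $J\subset I$, let $rY^r_{\xi,J}(t)$ be the number of $n<\lfloor r^2t\rfloor\wedge T'$ with $\xi_{n+1}=\xi$ and $\cE_n=J$. By Donsker's theorem, $M_{\lfloor r^2t\rfloor}/r$ converges to $\beta$, jointly with $T'/r^2\to\tau$. By Lemma~\ref{lem: osc}(i) for $I\setminus\{k\}$, the increments of the $Y^r_{\xi,J}$ are bounded by a constant times the oscillation of this rescaled walk, up to $o(1)$. So all these processes are jointly tight, with continuous limits. Any subsequential limit satisfies
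\[
Z(t)=x+\beta(t)+\sum_{\xi,J}Y_{\xi,J}(t)\,\xi,\qquad t\le\tau,
\]
where $Z$ is the limit of the rescaled $V$. By \eqref{eq: near}, $Z\ge0$ and $Y_{\xi,J}$ increases only when $Z_J=0$. The future increments of $M$ are independent of the past, so $\beta$ is a Brownian motion in the filtration generated by the limit processes. The sum $\bar Y:=\sum_{\xi,J}Y_{\xi,J}$ is bounded, and $|Z-x|\le1/(4d)$. The last bound gives (iii) and $Z_k>0$.

We claim that $d\bar Y$ does not charge the times at which two or more coordinates of $Z$ vanish. Fix $J\subset I\setminus\{k\}$ with $|J|\ge2$. The positive times at which the zero set of $Z$ is exactly $J$ are covered by countably many intervals $[s_1,s_2]$, whose endpoints are stopping times and on which the coordinates outside $J$ are positive. Fix one such interval. On it, Lemma~\ref{lem: v} shows that $S:=v^J\cdot Z$ has a bounded variation part $H$ with $dH\ge d\bar Y$.

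Apply It\^o's formula to $f(Z)=(\varepsilon^2+\sum_{i\in J}Z_i^2)^{1/2}$. The gradient is bounded uniformly in $\varepsilon$. The second order term is at least $c/f(Z)$, because $|J|\ge2$ and $\Gamma_\theta$ is positive definite. Taking expectations and letting $\varepsilon\to0$, we obtain $\E\int_{s_1}^{s_2}dt/S(t)<\infty$. Next, It\^o's formula for $\varepsilon(1-e^{-S/\varepsilon})$ gives
\[
\E\int_{s_1}^{s_2}e^{-S/\varepsilon}\,dH\le\varepsilon+C\,\E\int_{s_1}^{s_2}\varepsilon^{-1}e^{-S/\varepsilon}\,dt.
\]
The last integrand is at most $1/S$, so the right side tends to $0$ by dominated convergence. Thus $dH$ does not charge $\{S=0\}$, and the claim follows.

Hence $Y_{\xi,J}=0$ for $|J|\ge2$. By Lemma~\ref{lem: single}, the limit solves \eqref{eq: srbm} on $[0,\tau]$, with $Y_j=Y_{R_j,\{j\}}$. Since $Y_k=0$, it also solves the equation in which $R_k$ is replaced by $e_k$. Continue it after $\tau$ by a solution of that equation started at $Z(\tau)$. Theorem~\ref{thm: TW} now determines its law, so all the subsequential limits agree. This proves (i).

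For (ii), let $(x_j,\theta_j)\to(x,\theta)$. For each $j$, use (i) to choose a packing with parameter $\theta_j$, $r\ge j$ and $|V_0/r-x_j|\le1/j$, for which the law of $V_T/r$ is within Prokhorov distance $1/j$ of the limit law for $(x_j,\theta_j)$. Then apply (i) to this sequence. For (iv), take $k=2$ and pass to the limit in Lemma~\ref{lem: osc}(i).
\end{proof}

\subsection{The exponent}

For $0\le a\le3$, define a positive operator on the continuous functions on $\Delta$ by
\[
P_af(x):=\E_x\Bigl[\ell(Z(\tau))^a\,f\Bigl(\frac{Z(\tau)}{\ell(Z(\tau))}\Bigr)\Bigr].
\]
Thus $P_0$ is a Markov kernel, and $P_0/8\le P_a\le4P_0$ by Proposition~\ref{prop: limit}(iii).

\begin{lemma}\label{lem: harnack}
For each $a$ and $\theta$, the functions $f_n:=P_a^n1$ satisfy $\min f_n\ge c\max f_n$ for all $n$.
\end{lemma}
\begin{proof}
Suppose that $\tau=h$ and that the zero set $J$ of $Z(h)$ is nonempty. For small $s>0$, only the $Y_j$ with $j\in J$ increase on $[h-s,h]$. So $v^J\cdot(\beta(h)-\beta(h-s))\le0$ for all small $s$, an event of probability zero. Thus $\PP_x(\min_iZ_i(\tau)=0)\le10^{-3}$. By Proposition~\ref{prop: limit}(ii) and the compactness of $\Delta$, there is $\eta>0$ with $\PP_x(\min_iZ_i(\tau)\le\eta)\le2\cdot10^{-3}$ for all $x$. Take $\eta$ small, and let $\Delta':=\{x\in\Delta:\min_ix_i\ge\eta/2\}$.

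Choose $s\in(0,h)$ such that the oscillation of $\beta$ on $[h-s,h]$ exceeds $\eta/2$ with probability at most $10^{-3}$. Outside an event of probability $1/100$, we then have $\tau=h$, $\min_iZ_i(h)>\eta$, and no visit to the boundary during $[h-s,h]$. There $Z(h)=Z(h-s)+\beta(h)-\beta(h-s)$, and the Gaussian increment has a bounded density. Therefore
\begin{equation}\label{eq: upper}
P_0(x,E)\le C\,\Leb(E\cap\Delta')+1/100
\end{equation}
for all $x\in\Delta$ and Borel sets $E\subset\Delta$.

In particular $P_0(x,\Delta')\ge0.99$. If $x\in\Delta'$ and $|\beta|<\min(\delta,\eta/2)$ throughout $[0,h]$, then $Z(\tau)=x+\beta(h)$. So $P_0(x,\cdot)$ dominates a fixed multiple of Lebesgue measure on a ball of fixed radius around $x$. As $\Delta'$ is compact and convex with nonempty interior, there is an integer $k$ with
\begin{equation}\label{eq: lower}
P_0^k(x,E)\ge c\,\Leb(E\cap\Delta')\qquad\text{for all }x\in\Delta.
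\end{equation}

Since $f_{n+1}=P_a^n(P_a1)$, we have $f_n/8\le f_{n+1}\le4f_n$. By \eqref{eq: upper},
\[
\tfrac18\max f_n\le\max f_{n+1}\le C\int_{\Delta'}f_n+\tfrac1{25}\max f_n,
\]
and so $\int_{\Delta'}f_n\ge c\max f_n$. By \eqref{eq: lower}, $4^k\min f_n\ge\min f_{n+k}\ge c\max f_n$.
\end{proof}

The sequence $\max f_n$ is submultiplicative, and $\min f_n$ is supermultiplicative. By Lemma~\ref{lem: harnack} they have the same growth rate:
\begin{equation}\label{eq: rho}
\rho(a,\theta):=\inf_n(\max f_n)^{1/n}=\sup_n(\min f_n)^{1/n},\qquad c\rho^n\le f_n\le C\rho^n.
\end{equation}
We define the \emph{exponent} by $\alpha(\theta):=\sup\{a\in[0,3]:\rho(a,\theta)\le1\}$.

\begin{prop}\label{prop: alpha}
The functions $\rho$ and $\alpha$ are continuous, and $\alpha\ge1$. We have $\rho(a,\theta)<1$ for $0<a<\alpha(\theta)$, and $\rho(a,\theta)>1$ for $\alpha(\theta)<a\le3$.
\end{prop}
\begin{proof}
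By Proposition~\ref{prop: limit}(ii), each $f_n$ is jointly continuous in $(x,a,\theta)$. So the two formulas in \eqref{eq: rho} show that $\rho$ is both upper and lower semicontinuous. By H\"older's inequality $\log\rho$ is convex in $a$, and $\rho(0,\theta)=1$.

By \eqref{eq: loss}, $\ell(Z(\tau))\le1+\ell(\beta(\tau))$, and $\ell(\beta(\tau))$ is centered and nondegenerate. Hence $P_11\le1$, and $P_{1/2}1<1$ by strict concavity. Thus $\rho(1,\theta)\le1$ and $\rho(1/2,\theta)<1$. Convexity now gives the two strict inequalities in the statement. These, with the continuity of $\rho$, give the continuity of $\alpha$.
\end{proof}

\subsection{Range of the exponent}

When $\theta$ is large, one coordinate carries almost all the noise, and the exponent is close to that of a one-dimensional Brownian motion.

\begin{prop}\label{prop: one}
For every $m\ge13$, we have $\alpha(\theta)\to1$ as $\theta\to\infty$.
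\end{prop}
\begin{proof}
Fix $a\in(1,3]$ and let $\psi(x):=(2x_2-\ell(x))_+^a$. This function is homogeneous of degree $a$, and $0\le\psi\le1$ on $\Delta$. As $\theta\to\infty$, the entry $(2,2)$ of $\Gamma_\theta$ tends to $1$ and all the other entries tend to $0$. So $\beta(\tau)$ converges in distribution to $\chi e_2$, where $\chi$ is a standard Brownian motion stopped at time $h$ or on leaving $(-\delta,\delta)$. By Proposition~\ref{prop: limit}(iv),
\[
P_a\psi(x)=\E_x\psi(Z(\tau))\to\E(2x_2-1+\chi)_+^a,
\]
uniformly over $x\in\Delta$ with $x_2\ge1/2$. The variable $\chi$ is centered and nondegenerate. So $\E(y+\chi)_+^a-y^a$ is positive for $y\in[0,1]$, and is bounded below there by some $2\varepsilon>0$. For large $\theta$, it follows that $P_a\psi\ge(1+\varepsilon)\psi$ on all of $\Delta$. Then $f_n\ge(1+\varepsilon)^n\psi$, so $\rho(a,\theta)>1$ and $\alpha(\theta)\le a$.
\end{proof}

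When many coordinates have the same variance, the shortages passed up through them are much larger than the fluctuations of $\ell$. The loss in \eqref{eq: loss} then drives the process quickly to the origin.

\begin{prop}\label{prop: two}
For all sufficiently large $m$, we have $\alpha(25)>2$.
\end{prop}
\begin{proof}
Let $\theta=25$. Start from $x\in\Delta$ and concatenate the solutions of Proposition~\ref{prop: limit}, using Brownian scaling to start from points outside $\Delta$. This gives a solution of \eqref{eq: srbm} on an interval $[0,\zeta)$. We extend $\beta$ beyond $\zeta$ as a Brownian motion. The law of $\tau$ does not depend on $x$, so
\[
\E_x\zeta=\E\tau\,\sum_{n\ge0}P_2^n1(x).
\]
If this is finite, then $\rho(2,25)<1$ by \eqref{eq: rho}, and $\alpha(25)>2$ by continuity. So it is enough to prove $\E_x\zeta<\infty$.

Let $q':=e_{m-5}+\cdots+e_{m-1}+e_{m_0}+e_{m_1}+e_{m_2}+2e_{m_3}+3e_{m_4}$ and $q:=q'+6u$. From \eqref{eq: R}, $q'\cdot R_{m-6}=-1$, $q'\cdot R_{m_4}=6$, and $q'\cdot R_j=0$ otherwise. Hence $q\cdot R_{m-6}=-1$, and $q\cdot R_j=0$ for every other $j$. Also $0\le q\le9u$.

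Restart the clock at a stopping time before $\zeta$, at which $Z=z$ and $\ell(z)=r$. Suppose that the process survives for a further time $r^2$. Since $q\cdot Z\ge0$,
\[
Y_{m-6}(r^2)\le9r+q\cdot\beta(r^2).
\]
For $7\le i\le m-6$, equation \eqref{eq: srbm} reads $Z_i=z_i+\beta_i+Y_i-Y_{i-1}\ge0$. So $Y_i(t)\ge Y_{i-1}(s)-z_i-\beta_i(t)$ whenever $s\le t$. Adding these inequalities and using the preceding display, we find that survival implies
\begin{equation}\label{eq: survive}
\frac1r\max_{0\le t_7\le\cdots\le t_{m-6}\le r^2}\ \sum_{i=7}^{m-6}\bigl(-\beta_i(t_i)\bigr)\le10+\frac{q\cdot\beta(r^2)}r.
\end{equation}
The total weight is $\sum_i(\lambda_i+\mu_i)=50m-69$. The $m-12$ Brownian motions on the left are independent, each with variance $50/(50m-69)$ per unit time. By Lemma~\ref{lem: dudley}, the left side tends to infinity in probability as $m\to\infty$. The last term is a centered Gaussian variable with variance at most $14^2$, since $|q\cdot\mathbf c|\le14$ for every size. So the conditional probability of \eqref{eq: survive} is a number $\varepsilon_m$, which does not depend on $z$ and tends to $0$.

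Define $s_0:=0$ and $s_{j+1}:=s_j+r_j^2$, where $r_j:=\ell(Z(s_j))$ if $s_j<\zeta$, and $r_j:=0$ otherwise. When $\varepsilon_m<1$, almost surely some $s_j$ is at least $\zeta$, and so $\zeta\le\sum_jr_j^2$. On survival, \eqref{eq: loss} gives $r_{j+1}\le r_j+\ell(\beta(s_{j+1})-\beta(s_j))$. The variance of $\ell(\beta)$ per unit time is at most $4$. By the Cauchy--Schwarz inequality, $\E r_{j+1}^2\le C_0\sqrt{\varepsilon_m}\,\E r_j^2$, with an absolute constant $C_0$. Hence $\E_x\zeta<\infty$ for large $m$.
\end{proof}

\section{Analysis of the Waste}\label{sec: waste}

We now return to the packing. Fix $\theta$, write $\alpha=\alpha(\theta)$, and start from the empty state. Let $0=T_0<T_1<\cdots$ be the ends of the successive stages. Then $x_k:=V_{T_k}$ is a Markov chain on the clean states. Put $r_k:=\ell(x_k)$.

\subsection{Visits to small states}

\begin{lemma}\label{lem: drift}
Let $a\in(0,3]$ and $a\ne\alpha$. There are a function $H_a$ with $c\ell^a\le H_a\le C\ell^a$ and a constant $\eta>0$ such that, whenever $\ell(x)$ is large enough,
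\[
\E_xH_a(x_1)\le(1-\eta)H_a(x)\quad\text{if }a<\alpha,\qquad\E_xH_a(x_1)\ge H_a(x)\quad\text{if }a>\alpha.
\]
\end{lemma}
\begin{proof}
Choose $\lambda$ strictly between $\rho(a,\theta)$ and $1$, and let $\phi:=\sum_{j<n}\lambda^{-j}f_j$. Then $\phi$ is positive and continuous, and $P_a\phi-\lambda\phi=\lambda(\lambda^{-n}f_n-1)$. For large $n$, by \eqref{eq: rho}, this is negative if $a<\alpha$ and positive if $a>\alpha$. Put $H_a(x):=\ell(x)^a\phi(x/\ell(x))$ and $H_a(0):=0$. Proposition~\ref{prop: limit}(i), the moment bounds of Lemma~\ref{lem: stage} and the compactness of $\Delta$ show that
\[
\ell(x)^{-a}\,\E_xH_a(x_1)-P_a\phi(x/\ell(x))\to0\qquad\text{as }\ell(x)\to\infty.\qedhere
\]
\end{proof}

We shall use at most three values of $a$ at a time. Fix $r_*\ge1$ so that Lemma~\ref{lem: drift} applies to each of them when $\ell(x)\ge r_*$. Call the finitely many clean states with $\ell(x)<r_*$ \emph{small}. Let $\nu:=\min\{k:T_k\ge n\}$, a stopping time bounded by $n$, and let $G_n$ be the expected number of $k<\nu$ for which $x_k$ is small.

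\begin{prop}\label{prop: waste}
For all large $n$, the following bounds hold.
\begin{enumerate}[(i)]
\item If $0<a<\alpha$ and $a\le2$, then $\E W_n\ge cn^{a/2}$.
\item If $1<\alpha<a\le3$, then $\E W_n\le Cn^{a/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
For $0<a<\alpha$, the drift of $H_a$ is at most $-\eta H_a$ at the states that are not small, and is bounded at the small ones. Summing it up to time $\nu$, and using $H_a\ge0=H_a(0)$, we get
\begin{equation}\label{eq: sum}
\E\sum_{k<\nu}(1+r_k)^a\le CG_n.
\end{equation}

(i) We have $n\le\sum_{k<\nu}\min(T_{k+1}-T_k,n)$. By Lemma~\ref{lem: stage}, the conditional mean of the $k$-th term is at most
\[
\min\bigl(C(1+r_k)^2,n\bigr)\le C(1+r_k)^an^{1-a/2}.
\]
So \eqref{eq: sum} gives $G_n\ge cn^{a/2}$.

From a small state, consider the following list. For each $i\in I$ in decreasing order, send items of size $i$ until the class $i$ is empty. Then send two items of size $m_4$. The list has length at most a constant $L$, and its probability is bounded below. Its last two items form a new bin with gap $2m+5$, which will never hold a large item. Each such bin arises in this way from at most $L$ of the times $T_k$. By Lemma~\ref{lem: opt}, $\E W_{n+L}\ge cG_n$, and (i) follows.

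(ii) Since $\alpha>1$, we may use \eqref{eq: sum} with the power $1$. Together with \eqref{eq: W N} and Lemma~\ref{lem: stage}, this gives
\[
\E W_n\le1+C\,\E\sum_{k<\nu}(1+r_k)\le CG_n.
\]
It remains to show that $G_n\le Cn^{a/2}$.

Let $H:=(H_a-H^*)_+$, where $H^*$ is the maximum of $H_a$ over the small states. Then $H(x_k)$ is a submartingale. This is clear at the small states, where $H=0$, and follows elsewhere from Lemma~\ref{lem: drift} and Jensen's inequality. A run of items of size $B-2$ keeps the state clean and increases $\ell$ at each step. So there is an integer $L'$ with $\E_xH(x_{L'})\ge c$ for every small $x$. In other words, each visit to a small state is followed by an expected drift of at least $c$ during the next $L'$ stages. Each stage is counted in this way at most $L'$ times, and so
\[
cG_n\le L'\,\E H(x_{\nu+L'})\le C\,\E(1+r_\nu)^a.
\]
The last step uses Lemma~\ref{lem: stage} for the $L'$ stages after $\nu$.

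Let $A_k^*$ be the variable $A^*$ of the stage that starts at $T_k$. Since $T_{\nu-1}<n$, Lemmas~\ref{lem: stage} and~\ref{lem: osc}(iii) give
\[
r_\nu\le C\bigl(1+r_{\nu-1}+A^*_{\nu-1}\bigr)\le C\Bigl(\omega_I(0,n)+\max_{k<\nu}A_k^*\Bigr).
\]
The walk $M$ is centered with bounded steps, so Lemma~\ref{lem: age} and Doob's inequality give $\E\,\omega_I(0,n)^3\le Cn^{3/2}$. For $k<\nu$ we have $r_k\le2n$, and hence $\PP(\max_{k<\nu}A_k^*\ge j)\le Cn^3e^{-cj}$. Thus $\E(1+r_\nu)^a\le Cn^{a/2}$.
\end{proof}

\subsection{Main results}

Fix $m$ so large that Proposition~\ref{prop: two} applies. This fixes the capacity $B$ and the set of item sizes, and only the probabilities vary from now on.

\begin{thm}\label{thm: main}
The expected optimal waste is $\Theta(\sqrt n)$ under every $F_\theta$, whereas the waste of Best Fit behaves as follows.
\begin{enumerate}[(i)]
\item Under $F_{25}$, we have $\E W_n=\Theta(n)$.
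\item For every $\gamma\in(1/2,1)$ there is $\theta>25$ such that, under $F_\theta$,
\[
\lim_{n\to\infty}\frac{\log\E W_n}{\log n}=\gamma.
\]
\item The values of $\gamma$ attained by the $F_\theta$ with rational probabilities are dense in $(1/2,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
The statement about the optimal waste is Lemma~\ref{lem: opt}. Since $\alpha(25)>2$ and $W_n\le n$, statement (i) follows from Proposition~\ref{prop: waste}(i) with $a=2$.

If $1<\alpha(\theta)<2$, let $a$ tend to $\alpha(\theta)$ from each side in Proposition~\ref{prop: waste}. This shows that $\log\E W_n/\log n\to\alpha(\theta)/2$. By Propositions~\ref{prop: alpha}, \ref{prop: one} and~\ref{prop: two}, the function $\alpha$ is continuous on $[25,\infty)$, exceeds $2$ at $25$, and tends to $1$ at infinity. So it takes the value $2\gamma$, which proves (ii). The probabilities are rational when $\theta$ is rational, so (iii) follows from the continuity of $\alpha$.
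\end{proof}

\begin{thm}\label{thm: jump}
Let $F:=F_{25}$, and let $F'$ be the uniform distribution on the large sizes. For $0<\varepsilon<1$, put $F^\varepsilon:=(1-\varepsilon)F+\varepsilon F'$. Then $\sup_n(\BF_n-\OPT_n)<\infty$ almost surely under $F^\varepsilon$, and
\[
ER(F^\varepsilon)=1\quad\text{for every }\varepsilon\in(0,1),\qquad\text{whereas}\qquad ER(F)>1.
\]
\end{thm}
\begin{proof}
Under $F$, Theorem~\ref{thm: main} gives $\E(\BF_n-\OPT_n)\ge cn$ for large $n$. Since $\OPT_n\le n$, we get $ER(F)\ge1+c$.

Under $F^\varepsilon$, every coordinate of $M$ has drift $\varepsilon/d>0$. Choose $L$ such that, with probability at least $1/2$, all coordinates of $M$ stay above $-L$ forever. From any clean state, suppose that $L$ items of each large size arrive first, and that the subsequent increments of $M$ stay above $-L$. Then the state stays clean, no class is ever empty again, and no small item ever opens a bin. The probability of this event is bounded below, uniformly in the state.

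The proof of Lemma~\ref{lem: age} uses only the ratios of the probabilities of the small sizes and the positivity of all the probabilities. So it applies to $F^\varepsilon$, and clean states occur infinitely often. By L\'evy's zero--one law, almost surely only finitely many bins are opened by small items. Since $\OPT_n$ is at least the number of large items, $\BF_n-\OPT_n$ is bounded almost surely. Finally $\OPT_n\ge n/B$, so bounded convergence gives $ER(F^\varepsilon)=1$.
\end{proof}

\begin{remark}
Draw $n$ items from the mixture $F^\varepsilon$, and let $\pi$ be the probability of a large item under $F$. By the last proof, Best Fit uses $((1-\varepsilon)\pi+\varepsilon+o(1))n$ bins on average. Now delete the items that came from $F'$. By Lemma~\ref{lem: opt} and Theorem~\ref{thm: main}(i), Best Fit uses at least $((1-\varepsilon)(\pi+c)-o(1))n$ bins on average for the remaining list, where $c$ does not depend on $\varepsilon$. So, for all small $\varepsilon$ and then all large $n$, deleting about $\varepsilon n$ items costs at least $cn/2$ additional bins.
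\end{remark}

\begin{remark}
We have not computed a value of $m$ for Proposition~\ref{prop: two}, and we do not identify the factor $n^{o(1)}$ in the waste. The construction does not determine which growth rates occur within the family $U\{j,k\}$, and it does not cover First Fit.
\end{remark}

\end{document}
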